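\documentclass[12pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{application}[theorem]{Application}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\pe}{\PP(\EE)}
\newcommand{\DD}{\mathbf{\Delta}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}

\title{Linear factors and Okounkov bodies\\ on projectivized rank two toric vector bundles}
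\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
For a rank two toric vector bundle $\EE$ on a smooth projective toric variety, Gonz\'alez found explicit linear inequalities for the global Okounkov body of $\pe$. We give a short proof of his theorem, in any characteristic, by splitting binary forms into linear factors. The only vanishing orders that we compute directly are those of a character and of a linear form. The same argument gives the exact semigroup of valuation vectors and shows that $\pe$ is a Mori dream space.
\end{abstract}

\tableofcontents

\section{Introduction}

A flag of subvarieties in a projective variety $Z$ assigns a vector of vanishing orders to every nonzero section of a line bundle. Okounkov \cite{Ok96}, \cite{Ok03} used these vectors to build convex bodies, and the general theory was developed by Lazarsfeld and Musta\c{t}\u{a} \cite{LM} and by Kaveh and Khovanskii \cite{KK}. By \cite{LM}, the bodies of all big rational classes are slices of one closed convex cone
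\[
\Delta(Z)\subseteq \RR^{\dim Z}\times N^1(Z)_{\RR},
\]
the \emph{global Okounkov body} of $Z$. The same paper computes this cone for smooth projective toric varieties with an invariant flag.

Gonz\'alez \cite[Theorem 5.2]{Gon} computed it for the projectivization $\pe$ of a rank two toric vector bundle on a smooth projective toric variety. The cone is rational polyhedral, and its inequalities are read from the Klyachko filtrations of $\EE$. His proof first determines the filtrations of the symmetric powers of $\EE$. It then evaluates the flag valuation on a special family of sections, by induction along the flag. A second induction and a dimension count show that this family attains all values. Finally, two inclusions of cones are checked, each for three kinds of inequalities.

Later approaches place the result in larger theories. Petersen \cite{Pet} used divisorial fans to prove polyhedrality for rational $T$-varieties of complexity one; he notes in \cite[Remark 5.5]{Pet} that his theorem does not supply the explicit inequalities. Ilten and Manon \cite{IM} found Khovanskii bases and explicit value semigroups for affine rational $T$-varieties of complexity one, and recovered polyhedrality by applying their results to the Cox ring. For a class of toric vector bundles of arbitrary rank, George and Manon \cite{GM} obtained global bodies as linear images of orthants, starting from a presentation of the Cox ring and a prime cone in its tropical variety.

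In this paper we prove Gonz\'alez's theorem, with his flag and his inequalities, directly from the definitions. The proof rests on two observations.

\smallskip
\noindent\textbf{(a)} Over the torus, every isotypical section is a character times a product of linear forms. The flag valuation and the orders along the boundary divisors are additive on products, so we only need their values on a character and on a linear form.

\smallskip
\noindent\textbf{(b)} The resulting formula shows that the valuation vector of an isotypical section of a given line bundle determines its weight. Hence leading terms of different weights cannot cancel, and the isotypical sections attain all values.

\smallskip
\noindent The inequalities then express that a product of linear forms has no pole along the boundary. The filtrations of symmetric powers, both inductions and the dimension count disappear, and the two inclusions come from a single equivalence. We do not use Klyachko's classification theorem, polyhedral divisors or a presentation of the Cox ring.

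Our contribution is this shorter argument, and its ingredients have precedents. The special sections of \cite[Definition 4.3]{Gon} are particular products of linear forms, and for them our formula \eqref{eq.nu} is \cite[Lemma 4.4]{Gon}. Divisibility of binary forms appears in \cite[Lemma 4.7]{Gon}. Orders of invariant sections along the boundary of $\pe$ are studied in \cite{GHPS}, and Klyachko filtrations are treated systematically as valuations in \cite{KM}. Descriptions of value semigroups by rounded inequalities, like our \eqref{eq.semigroup}, occur in \cite{IM} in terms of polyhedral divisors.

The paper proceeds as follows. In \S\ref{sec.background} we recall the definitions. In \S\ref{sec.orders} we introduce the flag and establish (a) and (b). In \S\ref{sec.body} we state and prove the theorem, and we recover the fact that $\pe$ is a Mori dream space. Two examples are given in \S\ref{sec.examples}.

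\section{Okounkov bodies and toric vector bundles}\label{sec.background}

This section fixes the notation. We work over an algebraically closed field $k$ of arbitrary characteristic. For a locally free sheaf $\EE$ on $X$, we write $\pi\colon\pe=\mathbf{Proj}\,\Sym\EE\to X$ for its projectivization. Thus $\pi_*\OO(1)=\EE$, and we regard rational sections of $\EE$ as rational sections of $\OO(1)$.

\subsection{Okounkov bodies}\label{sub.okounkov}

Let $Z$ be a smooth projective variety of dimension $l$, and let $Z=Y_l\supseteq\cdots\supseteq Y_0$ be a flag of smooth subvarieties with $\dim Y_i=i$. A nonzero rational section $s$ of a line bundle has a \emph{valuation vector} $\nu(s)\in\ZZ^l$. To obtain it, trivialize the bundle near $Y_0$ and record the order of $s$ along $Y_{l-1}$. Then divide by that power of a local equation of $Y_{l-1}$, restrict to $Y_{l-1}$, and repeat. We have $\nu(ss')=\nu(s)+\nu(s')$.

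Suppose that $Y_0$ has a neighborhood $\mathbf{A}^l$ with coordinates $z_1,\ldots,z_l$ in which $Y_{l-i}=\{z_1=\cdots=z_i=0\}$ for all $i$. If $s$ is given by a Laurent polynomial in these coordinates, the procedure returns the lexicographically smallest exponent occurring in it. In particular, if finitely many such sections have pairwise distinct valuation vectors, the valuation vector of their sum is the smallest one among them.

Assume that $\Pic(Z)=N^1(Z)$, as will be the case for us, and consider the semigroup
\[
S=\bigl\{(\nu(s),[\LL])\ \big|\ \LL\in\Pic(Z),\ 0\neq s\in H^0(Z,\LL)\bigr\}\subseteq\ZZ^l\times N^1(Z).
\]
The \emph{Okounkov body} $\Delta(\xi)$ of a class $\xi\in N^1(Z)_{\QQ}$ is the closed convex hull of the points $x\in\QQ^l$ such that some positive integer multiple of $(x,\xi)$ lies in $S$. The \emph{global Okounkov body} $\Delta(Z)$ is the closed convex cone spanned by $S$ (see \cite[\S4]{LM}). Its fiber over a big rational class $\xi$ is $\Delta(\xi)$. In our case the proof will show this directly, for all rational classes.

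\subsection{Toric vector bundles and their filtrations}\label{sub.toric}

Let $X$ be an $n$-dimensional toric variety with torus $T$ and character lattice $M$ (see \cite{Ful}). Its fan has rays $\rho_1,\ldots,\rho_d$, with primitive generators $v_j$ and invariant prime divisors $D_j$. The character $\chi^u$ has order $\langle u,v_j\rangle$ along $D_j$.

A \emph{toric vector bundle} is a vector bundle $\EE$ on $X$ with a fiberwise linear action of $T$ lifting the action on $X$. Let $E$ be its fiber over the identity of $T$. We identify each $\ell\in E$ with the invariant section $t\mapsto t\cdot\ell$ of $\EE|_T$. This trivializes $\EE$ over $T$. For the action $(t\cdot s)(x)=t\,s(t^{-1}x)$, the isotypical sections of weight $u$ over $T$ are exactly the sections $\chi^{-u}\ell$.

The \emph{Klyachko filtrations} \cite{Kly} are defined as follows. Given $i\in\ZZ$, choose $u\in M$ with $\langle u,v_j\rangle=i$. Then $\EE^{\rho_j}(i)$ consists of those $\ell\in E$ for which $\chi^{-u}\ell$ has no pole along $D_j$. In other words,
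\begin{equation}\label{eq.klyachko}
\EE^{\rho_j}(i)=\{\ell\in E\mid \ord_{D_j}(\ell)\geq i\},
\end{equation}
where $\ord_{D_j}(\ell)$ is the least order of a coefficient of $\ell$ in a frame of $\EE$ at the generic point of $D_j$. These subspaces decrease from $E$ to $0$ as $i$ increases.

\section{Vanishing orders of products of linear forms}\label{sec.orders}

From now on $X$ is smooth and projective, and $\EE$ has rank two. In \S\ref{sub.flag} we recall the flag of \cite[\S4.1]{Gon}. In \S\ref{sub.compute} we compute the vanishing orders of products of linear forms, and in \S\ref{sub.image} we show that these products account for all of $S$. We write $F_j=\pi^{-1}(D_j)$.

\subsection{The flag}\label{sub.flag}

Fix a complete flag of invariant subvarieties of $X$, and number the rays so that its member of codimension $i$ is $D_1\cap\cdots\cap D_i$. Then $v_1,\ldots,v_n$ form a lattice basis and span a maximal cone $\tau$. We identify $M$ with $\ZZ^n$ by $u\mapsto(\langle u,v_1\rangle,\ldots,\langle u,v_n\rangle)$. The chart $U_\tau$ is then $\mathbf{A}^n$, with coordinates $z_1,\ldots,z_n$ in which $\chi^u$ is the monomial with exponent $u$.

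A toric vector bundle on an affine toric variety is an equivariant direct sum of line bundles of the form $\OO(\operatorname{div}\chi^u)$ \cite[Proposition 2.2]{Pay}. So we may choose a basis $e_1,e_2$ of $E$ and weights $u_1,u_2\in M$ such that
\[
\varepsilon_1=\chi^{-u_1}e_1,\qquad \varepsilon_2=\chi^{-u_2}e_2
\]
form a frame of $\EE$ over $U_\tau$. We order them so that $u_1\geq_{lex}u_2$. The flag on $\pe$ consists of $Y_{n+1}=\pe$, the subvarieties $Y_{n+1-i}=F_1\cap\cdots\cap F_i$ for $1\leq i\leq n$, and the point $Y_0$ of $Y_1\cong\PP^1$ where $\varepsilon_1$ vanishes.

The open set $\{\varepsilon_2\neq0\}\subseteq\pi^{-1}(U_\tau)$ is an affine space with coordinates $z_1,\ldots,z_n$ and $z_{n+1}=\varepsilon_1/\varepsilon_2$. These coordinates cut out the flag as in \S\ref{sub.okounkov}, and $\varepsilon_2$ trivializes $\OO(1)$ there.

\begin{notation}\label{notation}
Put $L_0=ke_1$, and let $L_1,\ldots,L_p$ be the distinct lines of $E$, other than $L_0$, that occur in the Klyachko filtrations. For $0\leq h\leq p$, let $C_h$ be the set of indices $j$ such that $L_h$ occurs in $\EE^{\rho_j}$. Let $A$ be the set of indices $j$ such that no line occurs in $\EE^{\rho_j}$. Each filtration contains at most one line, so $\{1,\ldots,d\}$ is the disjoint union of $A,C_0,\ldots,C_p$. The sets $A$ and $C_0$ may be empty. Finally, put
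\[
a_j=\max\{i\mid\EE^{\rho_j}(i)=E\},\qquad
b_j=\begin{cases}
a_j+1&\text{if }j\in A,\\
\max\{i\mid\EE^{\rho_j}(i)\neq0\}&\text{if }j\notin A.
\end{cases}
\]
In both cases $b_j>a_j$. In \cite{Gon}, $L_0$ and $C_0$ are called $E_1$ and $B$.
\end{notation}

\subsection{Computing the orders}\label{sub.compute}

A character satisfies $\nu(\chi^u)=(u,0)$ and $\ord_{F_j}(\chi^u)=\langle u,v_j\rangle$. The next lemma gives the corresponding values for a linear form.

\begin{lemma}\label{lem.linear}
Let $0\neq\ell\in E$, regarded as a rational section of $\OO(1)$.
\begin{itemize}
\item[\textbf{(a)}] We have $\nu(\ell)=(u_1,1)$ if $\ell\in L_0$, and $\nu(\ell)=(u_2,0)$ otherwise.
\item[\textbf{(b)}] We have $\ord_{F_j}(\ell)=b_j$ if $\ell\in L_h$ and $j\in C_h$ for some $h$, and $\ord_{F_j}(\ell)=a_j$ otherwise.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{(a)} If $\ell=c_1e_1+c_2e_2$, then
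\[
\ell/\varepsilon_2=c_1\chi^{u_1}z_{n+1}+c_2\chi^{u_2}.
\]
Since $(u_2,0)<_{lex}(u_1,1)$, the smallest exponent is $(u_2,0)$ unless $c_2=0$, in which case it is $(u_1,1)$.

\textbf{(b)} A local equation of $D_j$ pulls back to one of $F_j$, and a local section of $\EE$ vanishes on $D_j$ exactly when the corresponding section of $\OO(1)$ vanishes on $F_j$. Hence $\ord_{F_j}(\ell)=\ord_{D_j}(\ell)$. By \eqref{eq.klyachko}, this is the largest $i$ with $\ell\in\EE^{\rho_j}(i)$.
\end{proof}

Since $\pi^{-1}(T)=T\times\PP(E)$, the space of sections of $\OO(w)$ over this open set is $k[M]\otimes\Sym^wE$, which is zero for $w<0$.

\begin{definition}
For $w\geq0$, a \emph{factored section} of degree $w$ is an element
\[
s=c\,\chi^{-u}\,\ell_1\cdots\ell_w\in k[M]\otimes\Sym^wE,
\]
with $c\in k^*$, $u\in M$ and $0\neq\ell_i\in E$. Its \emph{type} is $(u;m_0,\ldots,m_p)$, where $m_h$ is the number of factors $\ell_i$ lying in $L_h$.
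\end{definition}

Every $u\in M$ and all integers $m_h\geq0$ with $m_0+\cdots+m_p\leq w$ occur together as a type, because $E$ contains a line different from $L_0,\ldots,L_p$. Adding the values of the factors, we get
\begin{align}
\nu(s)&=\bigl(m_0u_1+(w-m_0)u_2-u,\ m_0\bigr),\label{eq.nu}\\
\ord_{F_j}(s)&=a_jw-\langle u,v_j\rangle+
\begin{cases}
0&\text{if }j\in A,\\
(b_j-a_j)\,m_h&\text{if }j\in C_h.
\end{cases}\label{eq.ord}
\end{align}

\subsection{The image of $\nu$}\label{sub.image}

The classes of $D_{n+1},\ldots,D_d$ form a basis of $\Pic(X)=N^1(X)$. Hence every class in $\Pic(\pe)=N^1(\pe)$ has a unique representative
\begin{equation}\label{eq.bundle}
\LL=\OO(w)\otimes\OO_{\pe}(w_{n+1}F_{n+1}+\cdots+w_dF_d).
\end{equation}
We always put $w_1=\cdots=w_n=0$. The complement of $\pi^{-1}(T)$ in the normal variety $\pe$ is the union of the $F_j$, so
\begin{equation}\label{eq.sections}
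H^0(\pe,\LL)=\{s\in k[M]\otimes\Sym^wE\mid \ord_{F_j}(s)+w_j\geq0\text{ for all }j\}.
\end{equation}
The divisors $F_{n+1},\ldots,F_d$ miss $Y_0$. Thus $\nu(s)$ is the same whether we regard $s$ as a section of $\LL$ or as a rational section of $\OO(w)$.

\begin{proposition}\label{prop.enough}
Every nonzero $s\in H^0(\pe,\LL)$ is a sum of factored sections lying in $H^0(\pe,\LL)$, one of which has valuation vector $\nu(s)$.
\end{proposition}

\begin{proof}
Write $s=\sum_u\chi^{-u}f_u$, with distinct weights $u$ and $0\neq f_u\in\Sym^wE$. The torus preserves each $F_j$, so the space \eqref{eq.sections} is $T$-stable. It therefore contains the isotypical components $\chi^{-u}f_u$ of $s$. Each component is factored, because $f_u$ is a binary form over an algebraically closed field. By \eqref{eq.nu}, the valuation vector of a component determines first $m_0$ and then $u$. So the components have pairwise distinct valuation vectors, and $\nu(s)$ is the smallest of them.
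\end{proof}

\section{The global Okounkov body of $\pe$}\label{sec.body}

We write down Gonz\'alez's inequalities in \S\ref{sub.inequalities}, and in \S\ref{sub.theorem} we prove that they define the global Okounkov body.

\subsection{The inequalities}\label{sub.inequalities}

Using \eqref{eq.bundle}, we write the points of $\RR^{n+1}\times N^1(\pe)_{\RR}=\RR^{d+2}$ as
\[
P=(x_1,\ldots,x_{n+1},w_{n+1},\ldots,w_d,w).
\]
Define linear maps $u\colon\RR^{d+2}\to M_{\RR}=\RR^n$ and $\gamma_j\colon\RR^{d+2}\to\RR$ by
\begin{align*}
u(P)&=x_{n+1}u_1+(w-x_{n+1})u_2-(x_1,\ldots,x_n),\\
\gamma_j(P)&=\frac{\langle u(P),v_j\rangle-a_jw-w_j}{b_j-a_j}.
\end{align*}
Let $C=C_1\cup\cdots\cup C_p$. A nonempty set $J\subseteq\{1,\ldots,d\}$ is \emph{admissible} if it is a singleton in $A\cup C_0$, or if it is a subset of $C$ with at most one element in each $C_h$. For such $J$, put
\[
I_J=\begin{cases}
\gamma_j&\text{if }J=\{j\}\subseteq A,\\
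\gamma_j-x_{n+1}&\text{if }J=\{j\}\subseteq C_0,\\
\sum_{j\in J}\gamma_j-w+x_{n+1}&\text{if }J\subseteq C.
\end{cases}
\]
These are the linear forms of \cite[\S5.1]{Gon}. They define the rational polyhedral cone
\[
\DD=\{P\in\RR^{d+2}\mid w\geq x_{n+1}\geq0\text{ and }I_J(P)\leq0\text{ for all admissible }J\}.
\]

To group the inequalities, set $\mu_h(P)=\max\bigl(\{0\}\cup\{\gamma_j(P)\mid j\in C_h\}\bigr)$ for $0\leq h\leq p$. The sum $\mu_1+\cdots+\mu_p$ is the maximum of $\sum_{j\in J}\gamma_j$ over the sets $J\subseteq C$ that are admissible or empty. Hence $\DD$ is given by
\begin{equation}\label{eq.cone}
\gamma_j\leq0\ \text{ for }j\in A,\qquad \mu_0\leq x_{n+1}\leq w-\sum_{h=1}^p\mu_h.
\end{equation}

\subsection{The main theorem}\label{sub.theorem}

The first assertion below is \cite[Theorem 5.2]{Gon}.

\begin{theorem}\label{thm.main}
Let $X$ be a smooth projective toric variety, let $\EE$ be a rank two toric vector bundle on $X$, and give $\pe$ the flag of \S\ref{sub.flag}. Then $\Delta(\pe)$ is the rational polyhedral cone $\DD$. The fiber of $\DD$ over every class $\xi\in N^1(\pe)_{\QQ}$ is $\Delta(\xi)$. More precisely, the semigroup $S$ consists of the points of $\ZZ^{d+2}$ at which
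\begin{equation}\label{eq.semigroup}
\gamma_j\leq0\ \text{ for }j\in A,\qquad \mu_0\leq x_{n+1}\leq w-\sum_{h=1}^p\lceil\mu_h\rceil.
\end{equation}
\end{theorem}

\begin{proof}
Let $P\in\ZZ^{d+2}$, and let $\LL$ be the corresponding line bundle \eqref{eq.bundle}. By Proposition \ref{prop.enough}, $P\in S$ if and only if $H^0(\pe,\LL)$ contains a factored section with valuation vector $(x_1,\ldots,x_{n+1})$.

By \eqref{eq.nu}, a factored section $s$ of degree $w$ and type $(u;m_0,\ldots,m_p)$ has this valuation vector exactly when $m_0=x_{n+1}$ and $u=u(P)$. In that case \eqref{eq.ord} reads
\[
\ord_{F_j}(s)+w_j=
\begin{cases}
-\gamma_j(P)&\text{if }j\in A,\\
(b_j-a_j)\bigl(m_h-\gamma_j(P)\bigr)&\text{if }j\in C_h,
\end{cases}
\]
and by \eqref{eq.sections}, $s$ is a global section of $\LL$ exactly when these numbers are nonnegative. The possible tuples $(m_0,\ldots,m_p)$ are the tuples of nonnegative integers with sum at most $w$. Therefore $P\in S$ if and only if $\gamma_j(P)\leq0$ for $j\in A$ and there are integers $m_0,\ldots,m_p$ with
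\[
m_h\geq\mu_h(P)\ \text{ for all }h,\qquad m_0=x_{n+1},\qquad m_0+\cdots+m_p\leq w.
\]
Taking $m_1,\ldots,m_p$ as small as possible turns this condition into \eqref{eq.semigroup}.

Comparing \eqref{eq.semigroup} with \eqref{eq.cone}, we see that $S\subseteq\DD$. Conversely, a rational point of $\DD$ has a positive integer multiple at which all coordinates and all $\mu_h$ are integers, and this multiple lies in $S$. So the points having a positive integer multiple in $S$ are exactly the rational points of $\DD$. The cone $\DD$ and its fibers over rational classes are rational polyhedra, and each is thus the closure of its set of rational points. The assertions about $\Delta(\pe)$ and $\Delta(\xi)$ now follow from their definitions.
\end{proof}

\begin{application}
Following Hu and Keel \cite[Proposition 2.9]{HK}, we call a normal projective $\QQ$-factorial variety $Z$ with $\Pic(Z)_{\QQ}=N^1(Z)_{\QQ}$ a \emph{Mori dream space} if its Cox rings are finitely generated. These are the rings
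\[
\bigoplus_{q\in\ZZ^r}H^0(Z,\LL_1^{q_1}\otimes\cdots\otimes\LL_r^{q_r}),
\]
where the line bundles $\LL_1,\ldots,\LL_r$ give a basis of $\Pic(Z)_{\QQ}$. The next statement is \cite[Proposition 5.5]{Gon}; see also \cite{Gon2}, and \cite{Knop}, \cite{HS} for general varieties of complexity one. Factorization proves it without a resolution of singularities. As in \cite{HS}, the generators come from invariant prime divisors.
\end{application}

\begin{proposition}
If $\EE$ is a rank two toric vector bundle on a projective simplicial toric variety $X$, then every Cox ring of $\pe$ is finitely generated, and $\pe$ is a Mori dream space.
\end{proposition}

\begin{proof}
Like $X$, the projective bundle $\pe$ is normal, projective and $\QQ$-factorial, and satisfies $\Pic_{\QQ}=N^1_{\QQ}$. Let $R$ be the $\ZZ^{d+1}$-graded algebra whose piece of degree $(w_1,\ldots,w_d,w)$ is the right side of \eqref{eq.sections}, where now all the $w_j$ are arbitrary integers. Lemma \ref{lem.linear}(b) concerns only the generic points of the $D_j$, where $X$ is smooth, so it still holds. Each piece of $R$ is $T$-stable, and so it is spanned by factored sections as in Proposition \ref{prop.enough}.

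Let $\sigma_j\in R$ be the constant $1$, placed in the degree given by the $j$-th unit vector. If $g$ is a character or a nonzero element of $E$, let $[g]\in R$ be $g$, placed in the degree with $w_j=-\ord_{F_j}(g)$ for all $j$, and with $w=0$ or $w=1$ respectively. A factored section $s=c\,\chi^{-u}\ell_1\cdots\ell_w$ in the piece of degree $(w_1,\ldots,w_d,w)$ equals
\[
c\,[\chi^{-u}]\,[\ell_1]\cdots[\ell_w]\prod_{j=1}^d\sigma_j^{\,\ord_{F_j}(s)+w_j},
\]
and the exponents are nonnegative. The elements $[\chi^u]$ form a group isomorphic to $M$. By Lemma \ref{lem.linear}(b), the elements $[\ell]$ occupy finitely many degrees, so they span a finite dimensional space. Hence $R$ is finitely generated.

A Cox ring of $\pe$ is isomorphic to the sum of the pieces of $R$ whose degrees lie in a certain subgroup of $\ZZ^{d+1}$. Choose finitely many homogeneous generators of $R$. The exponent vectors of the monomials in them with degree in this subgroup form a finitely generated monoid, by Gordan's lemma. So the Cox ring is finitely generated.
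\end{proof}

\section{Examples}\label{sec.examples}

We illustrate Theorem \ref{thm.main} on $X=\PP^2$, with $v_1=(1,0)$, $v_2=(0,1)$ and $v_3=(-1,-1)$.

\begin{example}
The filtrations of the tangent bundle $T_{\PP^2}$ contain three distinct lines, and $a_j=0$, $b_j=1$ for all $j$. Here $u_1=(1,0)$, $u_2=(0,1)$, $A=\emptyset$, and $C_h=\{h+1\}$ for $h=0,1,2$. We find
\[
\gamma_1=x_3-x_1,\qquad\gamma_2=w-x_3-x_2,\qquad\gamma_3=x_1+x_2-w-w_3.
\]
So $\Delta(\PP(T_{\PP^2}))$ is defined by
\[
0\leq x_1\leq w+w_3,\qquad 0\leq x_2,\qquad 0\leq x_3\leq w,\qquad x_1+x_2+x_3\leq2w+w_3.
\]
The $\gamma_j$ have integer coefficients, so $S$ contains every lattice point of this cone. The fiber over $w=1$, $w_3=0$ is the polytope of \cite[Example 6.1]{Gon}. It has eight lattice points, in agreement with $h^0(\PP^2,T_{\PP^2})=8$.
\end{example}

The next example shows that the rounding in \eqref{eq.semigroup} is needed.

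\begin{example}
Let $\EE$ be the pullback of $T_{\PP^2}$ under the map that squares the homogeneous coordinates. All orders along the boundary are doubled, so $a_j=0$, $b_j=2$, $u_1=(2,0)$ and $u_2=(0,2)$. At the point $P=(x_1,x_2,x_3,w_3,w)=(2,1,0,0,1)$ we have
\[
u(P)=(-2,1),\qquad\mu_0=0,\qquad\mu_1=\mu_2=\tfrac12.
\]
Thus $P$ satisfies \eqref{eq.cone} but not \eqref{eq.semigroup}, and $S$ is not saturated. Indeed, a factored section realizing $P$ would have only one linear factor, and that factor would have to lie in both $L_1$ and $L_2$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Ful} W. Fulton, Introduction to toric varieties, Annals of Math. Studies, Vol. 131, Princeton Univ. Press, Princeton, 1993.

\bibitem{GM} C. George, C. Manon, Positivity properties of divisors on toric vector bundles, arXiv:2308.09014.

\bibitem{Gon} J. L. Gonz\'alez, Okounkov bodies on projectivizations of rank two toric vector bundles, J. Algebra 330 (2011) 322--345, arXiv:0911.2287.

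\bibitem{Gon2} J. L. Gonz\'alez, Projectivized rank two toric vector bundles are Mori dream spaces, arXiv:1001.0838.

\bibitem{GHPS} J. L. Gonz\'alez, M. Hering, S. Payne, H. S\"u\ss, Cox rings and pseudoeffective cones of projectivized toric vector bundles, Algebra Number Theory 6 (2012) 995--1017.

\bibitem{HS} J. Hausen, H. S\"u\ss, The Cox ring of an algebraic variety with torus action, Adv. Math. 225 (2010) 977--1012.

\bibitem{HK} Y. Hu, S. Keel, Mori dream spaces and GIT, Michigan Math. J. 48 (2000) 331--348.

\bibitem{IM} N. Ilten, C. Manon, Rational complexity-one $T$-varieties are well-poised, arXiv:1704.01629.

\bibitem{KK} K. Kaveh, A. Khovanskii, Convex bodies and algebraic equations on affine varieties, arXiv:0804.4095.

\bibitem{KM} K. Kaveh, C. Manon, Toric vector bundles, valuations and tropical geometry, arXiv:2304.11211.

\bibitem{Kly} A. Klyachko, Equivariant vector bundles on toral varieties, Math. USSR-Izv. 35 (1990) 337--375.

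\bibitem{Knop} F. Knop, \"Uber Hilberts vierzehntes Problem f\"ur Variet\"aten mit Kompliziertheit eins, Math. Z. 213 (1993) 33--35.

\bibitem{LM} R. Lazarsfeld, M. Musta\c{t}\u{a}, Convex bodies associated to linear series, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 42 (2009) 783--835.

\bibitem{Ok96} A. Okounkov, Brunn--Minkowski inequality for multiplicities, Invent. Math. 125 (1996) 405--411.

\bibitem{Ok03} A. Okounkov, Why would multiplicities be log-concave?, The orbit method in geometry and physics, Progr. Math. 213 (2003) 329--347.

\bibitem{Pay} S. Payne, Moduli of toric vector bundles, Compositio Math. 144 (2008) 1199--1213.

\bibitem{Pet} L. Petersen, Okounkov bodies of complexity-one $T$-varieties, arXiv:1108.0632.

\end{thebibliography}

\end{document}
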